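# A short proof of the large-deviations principle for all the components in a sparse inhomogeneous random graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Andreis, König, Langhammer and Patterson proved a large-deviations principle for the joint statistics of the microscopic and macroscopic components of a sparse inhomogeneous random graph with types in a compact metric space. We give a short proof of this theorem in its full generality. The probability that a large vertex set is connected is compared, from above and from below, with a product having one factor per vertex. Large components can then be replaced by colours attached to single vertices, and all three parts of the rate function come from one count of coloured partitions with bounded blocks. The proof needs no multi-type tree enumeration, branching process, fixed-point equation or projective limit.

## 1 Introduction

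This paper concerns the components of the *inhomogeneous random graph* of [6, 14] in the regime of bounded average degree. The main theorem of [2] is a *large-deviations principle* (LDP) that describes all these components at once, together with the types of their vertices. Its rate function has a microscopic, a mesoscopic and a macroscopic part.

We give a new proof of that theorem, restated below as Theorem 1.1. It works directly on the compact type space and uses no result of [2]. Apart from standard facts on convergence of measures, its inputs are the formulas of Stirling and Cayley and the variational formula for relative entropy.

The model is defined in Sect. 1.1 and the theorem is stated in Sect. 1.2. Section 1.3 explains the strategy, Sect. 1.4 states the connectivity bounds behind it, and Sect. 1.5 discusses earlier work. In Sect. 2 we rewrite the rate function and the law of the components, and we count coloured partitions. Theorem 1.1 is proved in Sect. 3, and the connectivity bounds in Sect. 4.

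### 1.1 Inhomogeneous random graphs

Let $\mathcal S$ be a compact metric space. A *kernel* is a symmetric function $\mathcal S\times\mathcal S\to[0,\infty)$. For each $N$ we are given a kernel $\kappa_N$ and types $x_1,\dots,x_N\in\mathcal S$, which may depend on $N$. The graph $\mathcal G_N$ on $[N]=\{1,\dots,N\}$ contains each edge $\{i,j\}$ independently with probability

$$p_{ij}=1\wedge \tfrac1N\kappa_N(x_i,x_j).$$

We write $\mathbb P_N$ for its law and $\Pi_N$ for the partition of $[N]$ into its components.

Let $\mathcal M(\mathcal S)$ be the space of finite measures on $\mathcal S$ with the weak topology, and let $\mathcal K$ be the subspace of non-zero integer-valued measures. We write $|y|$ for total mass, $\langle y,f\rangle$ for integrals, and $\kappa y(s)=\int\kappa(s,s')\,y(\mathrm ds')$. Put $\eta(A)=\sum_{i\in A}\delta_{x_i}$ and $\mu_N=\frac1N\eta([N])$. We assume that $\mu_N$ converges weakly to a probability measure $\mu$. The *microscopic* and *macroscopic empirical measures* are

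$$\mathrm{Mi}_N=\frac1N\sum_{C\in\Pi_N}\delta_{\eta(C)},\qquad \mathrm{Ma}_N=\sum_{C\in\Pi_N}\delta_{\eta(C)/N}.$$

For a measure $\lambda$ on $\mathcal K$, put $c_\lambda=\int k\,\lambda(\mathrm dk)$. For a point measure $\alpha=\sum_n\delta_{y_n}$ on $\mathcal M(\mathcal S)\setminus\{0\}$, put $c_\alpha=\sum_ny_n$. We call the $y_n$ the *atoms* of $\alpha$ and list them in order of decreasing mass $|y_n|$.

The state space $\mathcal L$ consists of all $\lambda$ such that $c_\lambda\le\mu$ or $c_\lambda\le\mu_N$ for some $N$. The state space $\mathcal A$ consists of all $\alpha$ such that $c_\alpha$ satisfies the same condition. Both carry the vague topology.

### 1.2 The large-deviations principle for the cluster statistics

For $k=\sum_{i=1}^r\delta_{s_i}\in\mathcal K$ let

$$\tau(k)=\sum_{T}\ \prod_{\{i,j\}\in T}\kappa(s_i,s_j),$$

where $T$ runs through the trees on $[r]$. In particular $\tau(\delta_s)=1$. Let $M$ be the image of $\sum_{r\ge1}\mu^{\otimes r}/r!$ under the map $(s_1,\dots,s_r)\mapsto\sum_i\delta_{s_i}$. A kernel $\kappa$ is *irreducible* with respect to $\mu$ if $\mu(B)\in\{0,1\}$ for every Borel set $B$ such that $\kappa=0$ holds $\mu\otimes\mu$-a.e. on $B\times(\mathcal S\setminus B)$.

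**Theorem 1.1** (LDP for $(\mathrm{Mi}_N,\mathrm{Ma}_N)$; [2, Theorem 1.1]). *Assume that $\mu_N\to\mu$ weakly and that $\kappa_N\to\kappa$ uniformly, where $\kappa$ is continuous and irreducible with respect to $\mu$. Then $(\mathrm{Mi}_N,\mathrm{Ma}_N)$ satisfies an LDP on $\mathcal L\times\mathcal A$ with speed $N$ and lower semicontinuous rate function*

$$I(\lambda,\alpha)=\begin{cases}I_{\rm Mi}(\lambda)+I_{\rm Ma}(\alpha)+I_{\rm Me}(\mu-c_\lambda-c_\alpha)&\text{if }c_\lambda+c_\alpha\le\mu,\\ \infty&\text{otherwise,}\end{cases}$$

*where*

$$\begin{aligned}
I_{\rm Mi}(\lambda)&=\Big\langle\lambda,\log\frac{\mathrm d\lambda}{\tau\,\mathrm dM}\Big\rangle+|c_\lambda|-|\lambda|+\tfrac12\langle c_\lambda,\kappa\mu\rangle,\\
I_{\rm Ma}(\alpha)&=\sum_n\Big[\Big\langle y_n,\log\frac{\mathrm dy_n}{(1-\mathrm e^{-\kappa y_n})\,\mathrm d\mu}\Big\rangle+\tfrac12\langle y_n,\kappa(\mu-y_n)\rangle\Big],\\
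I_{\rm Me}(\nu)&=\Big\langle\nu,\log\frac{\mathrm d\nu}{\kappa\nu\,\mathrm d\mu}\Big\rangle+\tfrac12\langle\nu,\kappa\mu\rangle .
\end{aligned}$$

*Each expression is $\infty$ if a density in it does not exist.*

In [2] the first term of $I_{\rm Mi}$ is written as $\mathbb H(\lambda|\mathbb Q_\mu)-1-\langle\lambda,\log\tau\rangle$. There $\mathbb Q_\mu$ is the law of the Poisson process with intensity $\mu$, and $\mathbb H(\lambda|\mathbb Q_\mu)=1-|\lambda|+\langle\lambda,\log\frac{\mathrm d\lambda}{\mathrm d\mathbb Q_\mu}\rangle$. The two expressions agree because $M=\mathrm e\,\mathbb Q_\mu$ on $\mathcal K$. The single integral, which is also the form used in [2, (3.7)], avoids the ambiguity $\infty-\infty$.

### 1.3 Interpretation of the LDP and strategy of the proof

The probability of a partition is the probability of the empty graph times one weight for each block. Up to negligible errors, the weights are as follows.

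- A bounded component with type configuration $k$ has weight $N^{1-|k|}\tau(k)$.
- A giant component with type configuration $Ny$ has weight $2\sinh(\kappa y(x_i)/2)$ for each of its vertices $i$.
- The mesoscopic components, with total type configuration $N\nu$, together have weight at most $\kappa\nu(x_i)$ for each of their vertices $i$.

The last two weights factorize over vertices. We may therefore forget the large components and keep only a colour at each of their vertices. What remains is a weighted count of partitions into bounded blocks, and its exponential rate is a single relative entropy.

The zeros of $\kappa$ need care only in the lower bound, where two short lemmas deal with them. One provides a bounded set of vertices through which a giant can be joined up. The other trims a giant so that its expected degrees are bounded away from zero.

### 1.4 Connectivity of inhomogeneous graphs

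The following bounds hold in any finite random graph with independent edges. Let $p(A)$ be the probability that the subgraph induced on $A$ is connected. Let

$$q_i(A)=1-\prod_{j\in A\setminus\{i\}}(1-p_{ij})$$

be the probability that $i$ has a neighbour in $A$.

**Proposition 1.2** (Product bounds for connection probabilities).

*(i) For every $v\in A$,*

$$p(A)\le\prod_{i\in A\setminus\{v\}}q_i(A).$$

*(ii) Let $A$ and $H$ be disjoint and non-empty. Assume that $q_i(A)>0$ and $\max_{j\in H}p_{ij}\ge\varrho>0$ for all $i\in A$. Put $b=|A|\max_{i\ne j\in A}p_{ij}/q_i(A)$. Then*

$$p(A\cup H)\ \ge\ p(H)\,\varrho^{\,b(1+\log|A|)}\prod_{i\in A}q_i(A).$$

The proof is in Sect. 4. In our application $b$ and $|H|$ are bounded and $\varrho\asymp1/N$, so the prefactor in (ii) is $\mathrm e^{-O(\log^2N)}$.

### 1.5 Related literature

For the Erdős–Rényi graph, large deviations of component sizes were studied in [5, 11, 12], and those of the local structure in [7]. The one-type case of Theorem 1.1 is due to [3]. For finitely many types, [15] obtains moderate deviations from a compound Poisson representation, and [4] applies the connectivity asymptotics of [2] to an enumeration problem.

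The only proof of Theorem 1.1 that we know of is the one in [2, Sects. 3–5]. It treats finite $\mathcal S$ first. There the connection probability of a macroscopic set is found by realizing the set as the giant of a larger graph. That step uses multi-type tree formulas, Lagrange inversion, Perron–Frobenius theory and the fixed-point results of [6]. The mesoscopic components require a separate estimate based on the tree formulas. General $\mathcal S$ is then reached through a projective limit with upper and lower discretized kernels. None of these steps is needed here.

Several of our ingredients come from earlier work.

- Biskup, Chayes and Smith [5, Sect. 3] express connectivity through a directed graph, for arbitrary edge probabilities. They deduce two-sided product bounds in the homogeneous case and give references for earlier versions of Proposition 1.2(i), including one for general graphs. Comparisons of directed and undirected percolation go back at least to [10].
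- In Proposition 1.2(ii), every vertex selects one outgoing edge and the few resulting cycles are repaired. This is the device used by Alon [1] and Kostochka [9] to count spanning trees.
- From [2] we keep the factorization of the law of $\Pi_N$, the tree bounds for small components, and the idea of producing mesoscopic mass from many small giants. The chains in Lemma 3.2 resemble those in [2, Lemma 5.17].
- Section 2.4 is a variant of the method of types. Lemma 3.4 is a measure version of the familiar passage to a subgraph of large minimum degree.

What is new is the reduction of all three scales to coloured partitions, together with the treatment of general kernels that makes this reduction sharp. We do not revisit the analysis of the minimizers of $I$ in [2].

## 2 Preparations

Throughout, $a=1+\|\kappa\|_\infty$, $\mathcal K_R=\{k\in\mathcal K:|k|\le R\}$, and

$$\sigma(t)=2\sinh(t/2)=\mathrm e^{t/2}(1-\mathrm e^{-t}).$$

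By convexity, $t\le\sigma(t)\le t\,\sigma(a)/a$ on $[0,a]$. Since $\kappa$ is uniformly continuous, $\tau$ is continuous, and so is the map $y\mapsto\kappa y$ from $\mathcal M(\mathcal S)$ to $C(\mathcal S)$ with the supremum norm.

### 2.1 The state space and a local form of the LDP

We use the standard facts on vague convergence in [13, Sect. 3.4]. The bounds $|\lambda|\le1$ and $\alpha(\{|y|\ge\varepsilon\})\le1/\varepsilon$ make the metrizable spaces $\mathcal L$ and $\mathcal A$ relatively compact. They are also closed. Indeed, $\langle c_\lambda,f\rangle$ and $\langle c_\alpha,f\rangle$ are lower semicontinuous for continuous $f\ge0$, vague limits of point measures are point measures, and $\{\mu,\mu_1,\mu_2,\dots\}$ is compact. Hence $\mathcal L\times\mathcal A$ is compact.

Convergence in $\mathcal L$ means weak convergence on each of the compact open sets $\mathcal K_R$. Convergence $\alpha_j\to\alpha$ in $\mathcal A$ means the following. Whenever $\varepsilon>0$ is not the mass of an atom of $\alpha$, the atoms of $\alpha_j$ of mass $>\varepsilon$ are eventually as numerous as those of $\alpha$ and, suitably labelled, converge to them.

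Put $Z_N=(\mathrm{Mi}_N,\mathrm{Ma}_N)$. With $G$ running through the open neighbourhoods of $z\in\mathcal L\times\mathcal A$, define

$$J^+(z)=-\inf_{G}\limsup_{N\to\infty}\tfrac1N\log\mathbb P_N(Z_N\in G),\qquad J^-(z)=-\inf_{G}\liminf_{N\to\infty}\tfrac1N\log\mathbb P_N(Z_N\in G).$$

Both functions are lower semicontinuous, and $J^+\le J^-$. It suffices to prove

$$I\le J^+\qquad\text{and}\qquad J^-\le I.\tag{2.1}$$

Indeed, then $I=J^+=J^-$ is lower semicontinuous. The lower bound for open sets is immediate, and the upper bound for closed sets follows by taking finite covers.

### 2.2 The rate function as an entropy

Put $h(\beta|\rho)=\int(\log\frac{\mathrm d\beta}{\mathrm d\rho}-1)\,\mathrm d\beta$ if $\beta\ll\rho$, and $h(\beta|\rho)=\infty$ otherwise. For finite measures on a compact metric space $E$,

$$h(\beta|\rho)=\sup_{f\in C(E)}\big[\langle\beta,f\rangle-\langle\rho,\mathrm e^f\rangle\big].\tag{2.2}$$

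This is the Donsker–Varadhan formula [8, Lemma 6.2.13], after normalizing the measures and optimizing over constants added to $f$. It shows that $h$ is jointly weakly lower semicontinuous, decreasing in $\rho$, and at least $-|\rho|$.

**Lemma 2.1** (Entropy form of $I$). *Let $\nu=\mu-c_\lambda-c_\alpha\ge0$, and put $I_0=1+\frac12\langle\mu,\kappa\mu\rangle$. Then*

$$I(\lambda,\alpha)=I_0+h(\lambda|\tau M)+\sum_nh\big(y_n\,\big|\,\sigma(\kappa y_n)\mu\big)+h\big(\nu\,\big|\,(\kappa\nu)\mu\big).\tag{2.3}$$

*The series converges in $(-\infty,\infty]$. Moreover, $h(\mathbf 1_{B_j}\lambda|\tau M)\to h(\lambda|\tau M)\in(-\infty,\infty]$ whenever the Borel sets $B_j$ increase to a set of full $\lambda$-measure.*

**Proof.** The $n$-th term of the series is at least $-\sigma(a)|y_n|$, and these bounds are summable.

By Cayley's formula, $(\tau M)(\{|k|=r\})\le r^{r-2}a^{r-1}/r!\le(\mathrm ea)^r$. Suppose that $u=\mathrm d\lambda/\mathrm d(\tau M)$ exists. Then $u\log u-u\ge tu-\mathrm e^t$ with $t=-|k|\log(2\mathrm ea)$, and the right-hand side is $\tau M$-integrable because $|c_\lambda|\le1$. The last claim follows by monotone convergence. If $u$ does not exist, both sides of that claim are eventually infinite.

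Finally, $I_{\rm Mi}(\lambda)$, the $n$-th term of $I_{\rm Ma}(\alpha)$, and $I_{\rm Me}(\nu)$ each exceed the corresponding entropy in (2.3) by $|c|+\frac12\langle c,\kappa\mu\rangle$, with $c=c_\lambda$, $y_n$ and $\nu$ respectively. These measures add up to $\mu$. ∎

### 2.3 The distribution of the components

Put $w_{ij}=-\log(1-p_{ij})$ for $i\ne j$, and $w_{ii}=0$. Then $Nw_{ij}=\kappa(x_i,x_j)+o(1)$ uniformly in $i\ne j$. We take $N$ so large that $p_{ij}\le w_{ij}\le a/N$. For $A\subset[N]$ define

$$d_i(A)=\sum_{j\in A}w_{ij},\qquad w(A)=\frac12\sum_{i\in A}d_i(A),\qquad W(A)=\mathrm e^{w(A)}p(A).$$

Uniformly in $i$ and $A$,

$$d_i(A)=\kappa\big(\tfrac1N\eta(A)\big)(x_i)+o(1).\tag{2.4}$$

We also have the exact identities $q_i(A)=1-\mathrm e^{-d_i(A)}$ and $\mathrm e^{d_i(A)/2}q_i(A)=\sigma(d_i(A))$.

The event $\{\Pi_N=\pi\}$ says that each block of $\pi$ is connected and that no edge joins two blocks. Hence

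$$\mathbb P_N(\Pi_N=\pi)=\mathrm e^{-w([N])}\prod_{C\in\pi}W(C),\qquad w([N])=\tfrac N2\langle\mu,\kappa\mu\rangle+o(N).\tag{2.5}$$

Let $T(C)$ be the sum, over all trees on $C$, of the product of $w_{ij}$ over the edges of the tree. A union bound gives $p(C)\le T(C)$. On the other hand, $W(C)$ is the sum, over all connected graphs on $C$, of the product of $\mathrm e^{w_{ij}}-1\ge w_{ij}$ over the edges. Therefore

$$T(C)\le W(C)\le\mathrm e^{w(C)}T(C).\tag{2.6}$$

In particular, for fixed $R$,

$$N^{|C|-1}W(C)=\tau(\eta(C))+o(1)\quad\text{uniformly in }|C|\le R.\tag{2.7}$$

### 2.4 Exponential rates for coloured partitions

Fix $R\in\mathbb N$ and a finite set $\Gamma$ of colours. A *coloured partition* $\xi$ of $V\subset[N]$ is a partition of $V$ into blocks of size at most $R$, in which some of the singletons carry a colour. The *label* $\mathrm{lab}(C)$ of an uncoloured block is $\eta(C)$. The label of a singleton $\{i\}$ of colour $n$ is $(n,x_i)$. Labels lie in the compact space

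$$E=\mathcal K_R\sqcup(\Gamma\times\mathcal S).$$

We write measures and functions on $E$ as tuples, with one entry for $\mathcal K_R$ and one for each colour. The reference measure is $M_E=(M|_{\mathcal K_R},\mu,\dots,\mu)$. For $g\colon E\to[0,\infty)$ put

$$L_N(\xi)=\frac1N\sum_{C\in\xi}\delta_{\mathrm{lab}(C)},\qquad g[\xi]=\prod_{C\in\xi}N^{1-|C|}g(\mathrm{lab}(C)).$$

**Lemma 2.2** (Counting coloured partitions). *Let $g\ge0$ be continuous, and let $\Lambda=(\lambda,(y_n)_{n\in\Gamma})$ be a finite measure on $E$.*

*(i) Let $\Xi_N$ be sets of coloured partitions of $[N]$ such that $L_N(\xi)\to\Lambda$ weakly, uniformly in $\xi\in\Xi_N$. Then*

$$\limsup_{N\to\infty}\frac1N\log\sum_{\xi\in\Xi_N}g[\xi]\le-1-h(\Lambda|gM_E).$$

*(ii) Assume that $c_\lambda+\sum_ny_n=\mu$, that $g=1$ on uncoloured singletons, and that $g\ge\theta$ holds $\Lambda$-a.e. for some $\theta\in(0,1]$. Let $U$ be a weak neighbourhood of $\Lambda$, and let $V_N\subset[N]$ satisfy $|V_N|=N-O(1)$. Let $\Xi_N$ be the set of coloured partitions $\xi$ of $V_N$ such that $L_N(\xi)\in U$ and $g\ge\theta/2$ at all labels of $\xi$. Then*

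$$\liminf_{N\to\infty}\frac1N\log\sum_{\xi\in\Xi_N}g[\xi]\ge-1-h(\Lambda|gM_E).$$

**Proof.** *Step 1: The count.* In (i) put $V_N=[N]$. Cover $\mathcal S$ by finitely many small balls with $\mu$-null boundaries. Making them disjoint gives a finite partition into *cells* $P$ of diameter at most $\delta$. The number $N_P$ of vertices of $V_N$ with type in $P$ satisfies $N_P/N\to\mu(P)$.

Divide $E$ into finitely many *classes* $t$, according to the colour, if any, and the number $t_P$ of points in each cell. The diameters of the classes tend to $0$ with $\delta$. With $0^0=1$,

$$M_N(t):=\prod_P\frac{(N_P/N)^{t_P}}{t_P!}\ \longrightarrow\ \prod_P\frac{\mu(P)^{t_P}}{t_P!}=M_E(t).$$

Suppose that $\ell=(\ell_t)_t$ satisfies $\sum_t\ell_tt_P=N_P$ for all $P$. The number of coloured partitions of $V_N$ with $\ell_t$ blocks in class $t$, for each $t$, is

$$\frac{\prod_PN_P!}{\prod_t\big(\ell_t!\prod_P(t_P!)^{\ell_t}\big)}.$$

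For each of them $\prod_CN^{1-|C|}=N^{\sum_t\ell_t-|V_N|}$. By Stirling's formula, their total weight for $g\equiv1$ is therefore

$$\prod_P\frac{N_P!}{N_P^{N_P}}\prod_t\frac{(NM_N(t))^{\ell_t}}{\ell_t!}=\mathrm e^{-N+o(N)}\prod_t\frac{(NM_N(t))^{\ell_t}}{\ell_t!},\tag{2.8}$$

where the error does not depend on $\ell$.

*Step 2: Proof of (i).* Bound $g$ by its supremum on each class, and sum (2.8) over all $\ell$, dropping the constraint. This bounds the sum of $g[\xi]$ over all coloured partitions by $\exp(-N+N\sum_tM_N(t)\sup_tg+o(N))$. Letting $\delta\downarrow0$ gives

$$\limsup_{N\to\infty}\frac1N\log\sum_{\text{all }\xi}g[\xi]\le-1+\langle M_E,g\rangle .$$

For $f\in C(E)$ we have $g[\xi]=\mathrm e^{-N\langle L_N(\xi),f\rangle}(g\mathrm e^f)[\xi]$. Applying the last display to $g\mathrm e^f$, we see that the upper limit in (i) is at most $-1-\langle\Lambda,f\rangle+\langle gM_E,\mathrm e^f\rangle$. Now use (2.2).

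*Step 3: Proof of (ii).* We may assume $\Lambda\ll M_E$. Let $s_N$ be the minimum of $N_P/(N\mu(P))$ over the cells with $\mu(P)>0$, so that $s_N\to1$. Prescribe $\lfloor s_NN\Lambda(t)\rfloor$ blocks in class $t$. Since $\sum_t\Lambda(t)t_P=\mu(P)$, these blocks need at most $N_P$ vertices from the cell $P$ and leave $o(N)$ unused. Make the unused vertices uncoloured singletons. The resulting counts satisfy $\ell_t/N\to\Lambda(t)$ for all $t$.

Put $g_t=\inf_tg$. For small $\delta$ we have $g_t\ge\theta/2$ whenever $\Lambda(t)>0$. Hence, for small $\delta$ and large $N$, every coloured partition with counts $\ell$ belongs to $\Xi_N$.

A class with $\Lambda(t)=0<\ell_t$ consists of the uncoloured singletons in some cell $P$. For such a class $g_t=1$, and its factor in (2.8) is $N_P^{\ell_t}/\ell_t!\ge1$. Applying Stirling's formula to the other classes, we find that the lower limit in (ii) is at least

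$$-1-\sum_{t:\,\Lambda(t)>0}\Lambda(t)\Big(\log\frac{\Lambda(t)}{M_E(t)}-1\Big)+\sum_{t:\,\Lambda(t)>0}\Lambda(t)\log g_t .$$

By Jensen's inequality the first sum is at most $h(\Lambda|M_E)$. The second sum tends to $\langle\Lambda,\log g\rangle$ as $\delta\downarrow0$. Since $h(\Lambda|M_E)-\langle\Lambda,\log g\rangle=h(\Lambda|gM_E)$, the claim follows. ∎

## 3 Proof of Theorem 1.1

We prove the first inequality of (2.1) in Sect. 3.1, and the second in Sects. 3.2 and 3.3.

### 3.1 The upper bound

**Lemma 3.1** (LDP, upper bound). *We have $I\le J^+$.*

**Proof.** Fix $z=(\lambda,\alpha)$. By a diagonal argument there are balls $G_N$ around $z$, with radii tending to $0$, such that the events $\Omega_N=\{Z_N\in G_N\}$ satisfy

$$-J^+(z)\le\limsup_{N\to\infty}\tfrac1N\log\mathbb P_N(\Omega_N).$$

We show that the right-hand side is at most $-I(z)$.

*Step 1: Colouring.* Fix $R\in\mathbb N$ and some $\varepsilon>0$ that is not the mass of an atom of $\alpha$. Let $y_1,\dots,y_m$ be the atoms of mass $>\varepsilon$, and put

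$$\lambda^R=\lambda|_{\mathcal K_R},\qquad \nu'=\mu-c_{\lambda^R}-\sum_{n\le m}y_n.$$

For large $N$, on $\Omega_N$ there are exactly $m$ components $A_1,\dots,A_m$ of size $>\varepsilon N$. We label them so that $\eta(A_n)/N\to y_n$. Let $A_0$ be the union of the components with size in $(R,\varepsilon N]$. Then $\eta(A_0)/N\to\nu'$. These convergences are uniform on $\Omega_N$, because they hold along every sequence of realizations.

If $c_\lambda+c_\alpha\not\le\mu$, then $\nu'$ fails to be non-negative for suitable $R$ and $\varepsilon$. In that case $\Omega_N$ is empty for large $N$, and we are done. So assume that $\nu=\mu-c_\lambda-c_\alpha\ge0$.

Keep the components of size at most $R$ as uncoloured blocks. Split each $A_n$ into singletons of colour $n$, for $n\in\Gamma=\{0,\dots,m\}$. The resulting coloured partition $\xi$ satisfies, uniformly on $\Omega_N$,

$$L_N(\xi)\to\Lambda=(\lambda^R,\nu',y_1,\dots,y_m).$$

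It determines $\Pi_N$ except for the partition of $A_0$.

*Step 2: The weights.* Fix $\zeta>0$ and let $N$ be large. For $|C|\le R$, (2.7) gives

$$W(C)\le N^{1-|C|}\big(\tau(\eta(C))+\zeta\big).$$

For $1\le n\le m$ and any $v\in A_n$, Proposition 1.2(i) and (2.4) give

$$W(A_n)\le\mathrm e^{a/2}\prod_{i\in A_n\setminus\{v\}}\sigma(d_i(A_n))\le\frac{\mathrm e^{a/2}}{\zeta}\prod_{i\in A_n}\big(\sigma(\kappa y_n(x_i))+\zeta\big).$$

It remains to sum over the partitions $\pi_0$ of $A_0$ with block sizes in $(R,\varepsilon N]$. Each of their blocks has $w(C)\le a\varepsilon|C|$. By (2.6), the sum of $\prod_{C\in\pi_0}W(C)$ is at most $\mathrm e^{a\varepsilon N}$ times the total $w$-weight of the forests on $A_0$ with at most $N/R$ trees.

Root each tree at its least vertex. A forest is then specified by letting each vertex either be a root or choose a parent in $A_0$. Give each root the weight $1/R$, which loses at most a factor $R^{N/R}$, and sum over all choices. With (2.4), this yields

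$$\sum_{\pi_0}\prod_{C\in\pi_0}W(C)\le\mathrm e^{a\varepsilon N}R^{N/R}\prod_{i\in A_0}\Big(d_i(A_0)+\frac1R\Big)\le\mathrm e^{a\varepsilon N}R^{N/R}\prod_{i\in A_0}\Big(\kappa\nu'(x_i)+\frac2R\Big).$$

*Step 3: Conclusion.* Insert these three bounds into (2.5), and apply Lemma 2.2(i) with

$$g=\big(\tau+\zeta,\ \kappa\nu'+\tfrac2R,\ \sigma(\kappa y_1)+\zeta,\ \dots,\ \sigma(\kappa y_m)+\zeta\big).$$

Letting $\zeta\downarrow0$ and using the lower semicontinuity of $h$, we obtain

$$J^+(z)\ge I_0+h(\lambda^R|\tau M)+\sum_{n\le m}h\big(y_n\big|\sigma(\kappa y_n)\mu\big)+h\big(\nu'\big|(\kappa\nu'+\tfrac2R)\mu\big)-a\varepsilon-\frac{\log R}R .$$

Now let $R\to\infty$ and $\varepsilon\downarrow0$, so that $\nu'\to\nu$. By Lemma 2.1 and lower semicontinuity, the lower limit of the right-hand side is at least $I(z)$. ∎

### 3.2 The lower bound at regular points

Call $z=(\lambda,\alpha)$ *regular* if $\alpha=\sum_{n=1}^m\delta_{y_n}$ has finitely many atoms, $c_\lambda+c_\alpha=\mu$, and there are $R\in\mathbb N$ and $\theta\in(0,1]$ such that

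- $\lambda$ is concentrated on $\mathcal K_R\cap\{\tau\ge\theta\}$;
- $\kappa y_n\ge\theta$ holds $y_n$-a.e., for every $n$.

We first set aside a few vertices to play the role of $H$ in Proposition 1.2(ii). This is the only place where irreducibility is used.

**Lemma 3.2** (Hubs). *Let $F\subset\{\kappa\mu>0\}$ be compact with $\mu(F)>0$, and let $m\in\mathbb N$. There are $c>0$ and, for all large $N$, disjoint non-empty sets $H_1,\dots,H_m\subset[N]$ of bounded size such that, for every $n$,*

- *$p(H_n)\ge(c/N)^{|H_n|}$;*
- *$\max_{j\in H_n}p_{ij}\ge c/N$ for every $i\notin H_n$ with $x_i\in F$.*

**Proof.** Pick $s_0\in F\cap\operatorname{supp}\mu$. Let $B$ be the set of endpoints $s_r$ of chains $s_0,s_1,\dots,s_r$ in $\operatorname{supp}\mu$ with $r\ge1$ and $\kappa(s_{l-1},s_l)>0$ for all $l$. The set $B$ is relatively open in $\operatorname{supp}\mu$, and it has positive measure because $\kappa\mu(s_0)>0$. Also, $\kappa$ vanishes on $B\times(\operatorname{supp}\mu\setminus B)$. Irreducibility gives $\mu(B)=1$.

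Consequently, every $x\in F$ has $\kappa(x,s)>0$ for some $s\in B$. By compactness, finitely many such $s$ suffice for all of $F$. Adding their chains, we obtain a finite set $Y\subset\operatorname{supp}\mu$ and $c>0$ with two properties: the pairs with $\kappa\ge3c$ connect $Y$, and $\max_{s\in Y}\kappa(\cdot,s)\ge3c$ on $F$.

Every neighbourhood of a point of $Y$ contains the types of a number of vertices that tends to infinity. Form $H_n$ by choosing, for each $s\in Y$, one vertex with type close to $s$, with all choices distinct. Both claims follow from the uniform continuity of $\kappa$ and the uniform convergence $\kappa_N\to\kappa$. ∎

**Lemma 3.3** (LDP, lower bound at regular points). *If $z$ is regular, then $J^-(z)\le I(z)$.*

**Proof.** If $m\ge1$, take hubs $H_1,\dots,H_m$ for $F=\{\kappa\mu\ge\theta/4\}$. This set has positive measure because it carries $y_1$ and $y_1\le\mu$. Put $V_N=[N]\setminus\bigcup_nH_n$ and

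$$\Gamma=\{1,\dots,m\},\qquad\Lambda=(\lambda,y_1,\dots,y_m),\qquad g=\big(\tau,\sigma(\kappa y_1),\dots,\sigma(\kappa y_m)\big).$$

The assumptions of Lemma 2.2(ii) hold. Let $\Xi_N$ be the set defined there, with $U$ chosen below.

For $\xi\in\Xi_N$, let $A_n$ be the set of vertices of colour $n$. Let $\pi(\xi)$ be the partition of $[N]$ into the uncoloured blocks of $\xi$ and the sets $A_n\cup H_n$. The hubs identify the colours, so $\xi\mapsto\pi(\xi)$ is injective. Each $i\in A_n$ satisfies $\sigma(\kappa y_n(x_i))\ge\theta/2$. Since $\sigma(t)\le2t$ on $[0,1]$, this implies $\kappa y_n(x_i)\ge\theta/4$, and hence $x_i\in F$.

Fix an open set $G\ni z$ and $\gamma\in(0,\frac12)$. If $U$ is small enough, the following hold for all large $N$ and all $\xi\in\Xi_N$.

- The sets $A_n$ are non-empty, and $\Pi_N=\pi(\xi)$ implies $Z_N\in G$. This follows from Sect. 2.1, since the hubs have bounded size.
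- Every uncoloured block satisfies $W(C)\ge(1-\gamma)N^{1-|C|}\tau(\eta(C))$. This follows from (2.7), since $\tau(\eta(C))\ge\theta/2$.
- Every $i\in A_n$ satisfies $\sigma(d_i(A_n))\ge(1-\gamma)\,\sigma(\kappa y_n(x_i))$. This follows from (2.4), since $\sigma(\kappa y_n(x_i))\ge\theta/2$.

By the last point, the $q_i(A_n)$ with $i\in A_n$ are bounded away from zero. So Proposition 1.2(ii) applies to $A_n$ and $H_n$, with bounded $b$ and with $\varrho=c/N$. It gives

$$W(A_n\cup H_n)\ge\mathrm e^{w(A_n)}p(A_n\cup H_n)\ge\mathrm e^{-O(\log^2N)}\prod_{i\in A_n}\sigma(d_i(A_n)).$$

Hence (2.5) yields

$$\mathbb P_N(Z_N\in G)\ge\mathrm e^{-\frac N2\langle\mu,\kappa\mu\rangle-o(N)}(1-\gamma)^N\sum_{\xi\in\Xi_N}g[\xi].$$

By Lemma 2.2(ii) and (2.3), the lower exponential rate of the right-hand side is at least $-I(z)+\log(1-\gamma)$. Let $\gamma\downarrow0$. ∎

### 3.3 Approximation by regular points

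Removing the vertices of small expected degree from a giant lowers the degrees of the others. The next lemma keeps this effect under control.

**Lemma 3.4** (Trimming a giant). *Let $y\le\mu$ satisfy $h(y|\sigma(\kappa y)\mu)<\infty$. For $\theta>0$ there are measures $y^\theta\le y$ such that $\kappa y^\theta\ge\theta/4$ holds $y^\theta$-a.e. and, as $\theta\downarrow0$,*

$$|y-y^\theta|\to0,\qquad h\big(y^\theta\big|\sigma(\kappa y^\theta)\mu\big)\to h\big(y\big|\sigma(\kappa y)\mu\big).$$

**Proof.** The function $t\log t-t$ is uniformly continuous on $[0,1]$. Hence

$$\beta\mapsto h(\beta|\mu)\ \text{ is bounded and continuous in total variation on }\{\beta:0\le\beta\le\mu\}.\tag{3.1}$$

Put $d=\kappa y$. Since $h(y|\sigma(d)\mu)=h(y|\mu)-\langle y,\log\sigma(d)\rangle$, the assumption says that $\log d\in L^1(y)$.

Let $\bar y=\mathbf 1_{\{d\ge\theta\}}y$, so that $\langle y-\bar y,d\rangle\le\theta$. Choose $u=y^\theta$ to maximize the weakly continuous function

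$$\Phi(u)=\langle u,\kappa u\rangle-\tfrac12\langle u,d\rangle$$

on the weakly compact set $\{u:0\le u\le\bar y\}$. For any Borel set $B$, the right derivative of $t\mapsto\Phi(u-t\mathbf 1_Bu)$ at $0$ equals $\int_B(\frac12d-2\kappa u)\,\mathrm du$, and it is at most $0$. Therefore

$$\theta/4\le d/4\le\kappa u\le d\qquad u\text{-a.e.}\tag{3.2}$$

By the symmetry of $\kappa$,

$$\langle\bar y,\kappa\bar y\rangle=\langle\bar y,d\rangle-\langle y-\bar y,\kappa\bar y\rangle\ge\langle\bar y,d\rangle-\theta.$$

Consequently,

$$\tfrac12\langle u,d\rangle\ge\Phi(u)\ge\Phi(\bar y)\ge\tfrac12\langle\bar y,d\rangle-\theta\ge\tfrac12\langle y,d\rangle-\tfrac32\theta,$$

that is, $\langle y-y^\theta,d\rangle\le3\theta$.

Since $d>0$ holds $y$-a.e., it follows that $\mathrm dy^\theta/\mathrm dy\to1$ in $y$-measure. Hence $|y-y^\theta|\to0$, and $\kappa y^\theta\to d$ uniformly. By (3.2), the functions $\frac{\mathrm dy^\theta}{\mathrm dy}\log\sigma(\kappa y^\theta)$ are bounded in absolute value by $|\log d|$ plus a constant. Dominated convergence gives $\langle y^\theta,\log\sigma(\kappa y^\theta)\rangle\to\langle y,\log\sigma(d)\rangle$. Together with (3.1), this proves the last claim. ∎

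**Lemma 3.5** (LDP, lower bound). *We have $J^-\le I$.*

**Proof.** Let $z=(\lambda,\alpha)$ satisfy $I(z)<\infty$, so that all entropies in (2.3) are finite. Since $J^-$ is lower semicontinuous, it is enough to prove the inequality along a sequence $z_j\to z$ with $\limsup_jI(z_j)\le I(z)$. We make three successive reductions of this kind.

*Step 1: Removing the mesoscopic mass.* If $\nu=\mu-c_\lambda-c_\alpha\ne0$, put $z_j=(\lambda,\alpha+j\delta_{\nu/j})$. Then $z_j\to z$, because $|\nu/j|\to0$. Since $\sigma(t)\ge t$,

$$j\,h\big(\tfrac\nu j\,\big|\,\sigma(\tfrac{\kappa\nu}j)\mu\big)=h\big(\nu\,\big|\,j\sigma(\tfrac{\kappa\nu}j)\mu\big)\le h\big(\nu\,\big|\,(\kappa\nu)\mu\big).$$

Hence $I(z_j)\le I(z)$, and we may assume that $c_\lambda+c_\alpha=\mu$.

*Step 2: Truncation.* Restrict $\lambda$ to $\mathcal K_j\cap\{\tau\ge1/j\}$, and keep only the first $j$ atoms of $\alpha$. Since $\lambda(\{\tau=0\})=0$, the removed type measure $\nu_j$ satisfies $|\nu_j|\to0$. Restore it in the form of singletons, by adding $\int\delta_{\delta_s}\,\nu_j(\mathrm ds)$ to the truncated $\lambda$. The resulting points $z_j$ converge to $z$, and their total type measure is still $\mu$.

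Identify the singletons with $\mathcal S$. There $\tau M=\mu$, and the microscopic measures are bounded by $\mu$ both before and after the addition. By (3.1), the addition changes the entropy by $o(1)$. Lemma 2.1 now gives $I(z_j)\to I(z)$. So we may also assume that $\alpha$ has finitely many atoms and that $\lambda$ is concentrated on some $\mathcal K_R\cap\{\tau\ge1/R\}$.

*Step 3: Trimming.* Replace each atom $y_n$ by the measure $y_n^\theta$ of Lemma 3.4, which is non-zero for small $\theta$. Again restore the removed mass as singletons. The resulting points are regular and converge to $z$ as $\theta\downarrow0$. By Lemma 3.4 and (3.1), their rates converge to $I(z)$. Lemma 3.3 completes the proof. ∎

Lemmas 3.1 and 3.5 give (2.1), and hence Theorem 1.1.

## 4 Proof of Proposition 1.2

*Step 1: Passing to a directed graph.* Consider the random directed graph in which each arc $i\to j$ is present with probability $p_{ij}$, independently over all ordered pairs. We claim that, for $v\in A$,

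$$p(A)=\mathbb P\big(\text{every vertex of }A\text{ has a directed path to }v\text{ within }A\big).\tag{4.1}$$

Explore both graphs from $v$, which is initially the only *reached* vertex. At each step, use a fixed rule to choose an untested pair $(i,j)$ in $A$ with $j$ reached and $i$ not reached. Test the edge $\{i,j\}$ in the undirected graph, or the arc $i\to j$ in the directed one. If it is present, declare $i$ reached. Stop when no such pair is left.

No unordered pair is tested twice. In both graphs each test therefore succeeds with conditional probability $p_{ij}$, and the two explorations have the same law. The first ends with the component of $v$ in $A$. The second ends with the set of vertices that have a directed path to $v$ within $A$. This proves (4.1).

*Step 2: Proof of (i).* On the event in (4.1), every $i\in A\setminus\{v\}$ has an arc into $A$. These events are independent and have probabilities $q_i(A)$.

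*Step 3: Proof of (ii).* Let $\Omega$ be the event that every $i\in A$ has an arc into $A$. It has probability $\prod_{i\in A}q_i(A)$. On $\Omega$, let $\phi(i)$ be the least out-neighbour of $i$ in $A$, for a fixed ordering of the vertices. Given $\Omega$, the values $\phi(i)$ are independent, and the stochastic matrix $Q_{ij}=\mathbb P(\phi(i)=j\,|\,\Omega)$ satisfies

$$Q_{ij}\le p_{ij}/q_i(A)\le b/|A|.$$

The entries of each power $Q^r$, $r\ge1$, are averages of entries of $Q$, so they are also at most $b/|A|$. The number $K$ of cycles of the map $\phi\colon A\to A$ therefore satisfies

$$\mathbb E[K\,|\,\Omega]\le\sum_{r=1}^{|A|}\frac{\operatorname{tr}Q^r}{r}\le b\,(1+\log|A|).$$

Fix $v\in H$. Iterating $\phi$ leads from any vertex of $A$ to a cycle. So every vertex of $A\cup H$ has a directed path to $v$ if the following three events occur:

- $\Omega$;
- the least vertex of each cycle of $\phi$ has an arc into $H$;
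- every vertex of $H$ has a directed path to $v$ within $H$.

The arcs within $A$, the arcs from $A$ to $H$, and the arcs within $H$ are independent. Given the arcs within $A$, the second event has probability at least $\varrho^K$. By (4.1), the third has probability $p(H)$. Applying (4.1) to $A\cup H$, and then Jensen's inequality, we obtain

$$p(A\cup H)\ge p(H)\,\mathbb P(\Omega)\,\mathbb E[\varrho^K\,|\,\Omega]\ge p(H)\,\varrho^{\,b(1+\log|A|)}\prod_{i\in A}q_i(A).\qquad∎$$
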